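\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{disclaimer}[thm]{Disclaimer}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\operatorname{ind}}

\title{Algebraic and Giroux torsion via an isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moreno's theorems that Giroux torsion implies algebraic $1$-torsion in every odd dimension, and that his model contact manifolds have finite algebraic torsion, non-zero in the hypertight case. Both follow from one computation with an explicit contact form. Its holomorphic curves of small action are found, in all genera at once, by Stokes' theorem and an isoperimetric inequality. As in the original, the statements about symplectic field theory presuppose its foundations.
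\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about upper bounds for algebraic torsion, the filling obstruction that Latschev and Wendl \cite{LW} extracted from symplectic field theory (SFT). Near a planar piece of a spinal open book it is easy to write down holomorphic curves that should produce torsion. The difficulty is to show that they are regular and that there are no others.

In dimension three this is done with intersection theory \cite{LW}. Moreno \cite{Mo} did it in all dimensions, and so proved a conjecture of Massot, Niederkr\"uger and Wendl \cite{MNW}. He deforms the contact form to a Morse--Bott stable Hamiltonian structure and studies its curves by energy estimates, four-dimensional intersection theory and automatic transversality. He then returns to contact data by Morse--Bott gluing and a further perturbation. Recently Zhou \cite{Zh26} recovered most known torsion computations from the functoriality of SFT under strong cobordisms. That approach works chiefly in genus zero. It needs a cobordism to a better understood manifold, a curve count in that manifold, and cobordism maps deformed by Maurer--Cartan elements \cite{MZ}.

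The proof below uses one contact form and one almost complex structure, and involves no degeneration, gluing, intersection theory or cobordism. We exhibit an exact $2$-form that measures how far a holomorphic curve is from being tangent to an explicit foliation. This form is non-negative on the curve up to an error term. On each level set of the $\R$-coordinate, the error is the integral of a fixed $1$-form, and an isoperimetric inequality absorbs it once the circles of the spine are short. Stokes' theorem then shows that the curve covers a leaf, whatever its genus and whatever the rest of the manifold looks like. The linear version of the argument gives regularity.

Several ingredients are borrowed. The element whose differential we compute, and the cancellation of cylinders in pairs, come from \cite{LW,Mo}. Foliations by pages and flow-line cylinders appear in \cite{We2,LVW,Sie,Mo}. Our estimate is modelled on the classical fact that Floer cylinders of a small autonomous Hamiltonian are gradient lines \cite{SZ,HS}. What is added here is the weighted form of Section \ref{sec:J} and its use on level sets in Section \ref{sec:unique}.

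\subparagraph*{On the invariant.} Let $(M,\xi)$ be a closed co-oriented contact manifold of dimension $2n+1\geq3$. Homology has real coefficients throughout. For a subspace $\cR\subseteq H_2(M)$ put $R_\cR=\R[H_2(M)/\cR]$, and let $\mathcal A$ be the free graded commutative $R_\cR$-algebra on variables $q_\gamma$, one for each good closed Reeb orbit. The SFT differential $\D$ is an $R_\cR[[\hbar]]$-linear operator on $\mathcal A[[\hbar]]$. Connected index $1$ curves of genus $g$ and class $d$, with positive ends $\gamma^+_1,\dots,\gamma^+_s$ and negative ends $\gamma_j^-$, contribute to it a multiple of
\[
\hbar^{g+s-1}z^d\prod_j q_{\gamma_j^-}\prod_i\frac{\partial}{\partial q_{\gamma_i^+}} .
\]
One says that $M$ has \emph{$k$-torsion} over $R_\cR$ if $\hbar^k$ is $\D$-exact. The torsion is \emph{$\Omega$-twisted} if $\cR=\ker\Omega$ for a closed $2$-form $\Omega$. The least such $k$ for $\Omega=0$ is $AT(M,\xi)$, and $M$ is \emph{algebraically overtwisted} if it has $0$-torsion for every $\cR$. See \cite{LW} for details, and for the resulting obstructions to fillings.

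\subparagraph*{Statement of results.} Let $Y\times[-1,1]$ be a $2n$-dimensional Liouville domain, with $Y$ closed and connected, and with contact forms $\alpha_\pm$ on its two boundary components. Cut a closed oriented surface $F$ of genus $g\geq k\geq 1$ along $k$ circles into a connected planar surface $F_-$ and a connected surface $F_+$ of genus $g-k+1$. Moreno's contact structure $\xi_k$ on $M_g=Y\times F$ is the contactization of $Y\times[-1,1]$ near each circle. Over $F_\pm$ it is the kernel of $\alpha_\pm+\tau_\pm$, where $d\tau_\pm$ is an area form on $F_\pm$.

\begin{thm}[{\cite[Theorem 1.3]{Mo}}]\label{thm:models}
The manifold $(M_g,\xi_k)$ has $\Omega$-twisted $(k-1)$-torsion whenever $\Omega$ annihilates $H_1(Y)\otimes H_1(S^1)$ for each of the $k$ circles. In particular $AT(M_g,\xi_k)\leq k-1$. If $k\geq2$ and $\alpha_\pm$ have no contractible closed Reeb orbits, then $\xi_k$ is hypertight, hence tight with $AT(M_g,\xi_k)>0$.
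\end{thm}

Next let $(\alpha_+,\alpha_-)$ be a Liouville pair on $Y$, meaning that $e^u\alpha_++e^{-u}\alpha_-$ is a Liouville form on $\R\times Y$. A contact manifold has \emph{Giroux torsion} if it contains, for some such pair, the domain $Y\times[0,2\pi]\times S^1$ with contact form
\[
\lambda_{GT}=\tfrac12(1+\cos s)\,\alpha_++\tfrac12(1-\cos s)\,\alpha_-+\sin s\,d\theta .
\]

\begin{thm}[{\cite[Theorem 1.6]{Mo}}]\label{thm:GT}
If $(M,\xi)$ has Giroux torsion, then it has $\Omega$-twisted $1$-torsion for every $\Omega$ annihilating $H_1(Y)\otimes H_1(S^1)$.
\end{thm}

This is a special case of the next statement, which answers \cite[Conjecture 4.14]{MNW}. Its terms are recalled in Section \ref{sec:Giroux}.

\begin{thm}[{\cite[Theorem 3.2]{Mo}}]\label{thm:domains}
Suppose $(M,\xi)$ contains a domain obtained by gluing two connected Giroux domains $\overline\Sigma_\pm\times S^1$, and that some boundary component of $\overline\Sigma_+$ is not glued to $\overline\Sigma_-$. Then $M$ has $\Omega$-twisted $1$-torsion for every $\Omega$ annihilating $H_1(\overline\Sigma_-)\otimes H_1(S^1)$. If some boundary component has been blown down, then $M$ is algebraically overtwisted.
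\end{thm}

\begin{disclaimer}\label{disc}
As in \cite{LW,Mo}, statements about SFT assume that the theory exists, with the expected abstract perturbations. Propositions \ref{prop:reg} and \ref{prop:unique}, which carry the geometry, are unconditional. We use the following properties.
\begin{itemize}
\item[(P1)] If the orbits of action at most $T$ are non-degenerate, then $\D$ is defined on monomials of action at most $T$, and exactness of $\hbar^k$ in this subcomplex implies $k$-torsion.
\item[(P2)] An empty compactified moduli space contributes zero to $\D$. One that consists of regular index $1$ curves contributes their count, with the coherent orientations of \cite{BM}.
\end{itemize}
These are also used in \cite[\S\S2.8--2.9]{Mo}, where buildings with constant components are not considered. With that convention we need nothing else. If constant components of positive genus are counted, they occur in Moreno's model just as in ours, and for $n\geq2$ the index does not exclude them. To dispose of them, in Remark \ref{rem:ghost}, we assume one more property.
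\begin{itemize}
\item[(P3)] Suppose a circle acts on an open subset of $M$, preserving the contact form and $J$. The perturbation can be chosen invariant on the compactified moduli spaces that lie over this subset and on which the circle acts with finite stabilizers. These spaces then have no rigid solutions.
\end{itemize}
This is the usual device for comparing the Floer and Morse complexes. See \cite{Zh18} for equivariant transversality in polyfolds.
\end{disclaimer}

\section*{Guide to the document}

Section \ref{sec:main} proves a general criterion, Theorem \ref{thm:main}, and deduces Theorem \ref{thm:models}. The central step is Proposition \ref{prop:unique}. Section \ref{sec:Giroux} deduces Theorems \ref{thm:domains} and \ref{thm:GT}.

\paragraph*{Basic notions.} We write $R$ for the Reeb field of a contact form $\lambda$, and $a$ for the $\R$-coordinate on $\R\times M$. An almost complex structure $J$ is \emph{cylindrical} if it is $\R$-invariant, $J\partial_a=R$, and $J$ restricts to a $d\lambda$-compatible structure on $\xi$. Then $\lambda\circ J=da$, and $J$ is compatible with $d(e^a\lambda)$. A \emph{curve} is a non-constant, connected, asymptotically cylindrical $J$-holomorphic map $u\colon\dot S\to\R\times M$. On a curve, $d\lambda\geq0$, the function $a$ is proper, and there is at least one positive end. The regular points of $a$ are dense in $\dot S$, because $da=0$ on an open set forces $\lambda=0$, then $d\lambda=0$, and then $du=0$ there.

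\section{Algebraic torsion computations}\label{sec:main}

\subsection{The model contact forms}\label{sec:model}

Let $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_k$ be a union of compact connected Liouville domains of dimension $2n$, with Liouville form $\beta$. Put $\alpha=\beta|_{\partial\Sigma}$. The Liouville flow gives a collar coordinate $r\in(-\infty,0]$ with $\beta=e^r\alpha$. The \emph{spine} is $\Sigma\times S^1$ with the contact structure $\ker(\beta+d\theta)$.

\begin{defn}\label{def:spinal}
A \emph{spinal domain} $N$ is obtained by gluing every boundary component of the spine to a piece $(Y\times P,\ker(\alpha+\tau))$. Here $Y$ is connected, $P$ is a compact connected surface, and $d\tau$ is an area form on $P$. The pieces are of two kinds.
\begin{itemize}
\item In a \emph{paper component}, the \emph{page} $P$ has exactly $k$ boundary circles. The manifold $(Y,\alpha)$ is identified with a boundary component of each $\Sigma_i$, and the $i$-th circle is glued to $\Sigma_i\times S^1$.
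\item In a \emph{free collar}, $P=[0,1]\times S^1$ and $\tau=t\,d\theta$. The side $t=1$ is glued to one boundary component of the spine, and the side $t=0$ belongs to $\partial N$.
\end{itemize}
Near each glued circle $P$ has coordinates $(r,\theta)$, $r\geq0$, with $\tau=e^{-r}d\theta$, so the contact structures fit together.
\end{defn}

\begin{thm}\label{thm:main}
Let $(M,\xi)$ contain a spinal domain $N$. Suppose that $\Sigma_1$ has a boundary component $Y_0$ carrying a planar page, and a boundary component $Y_1$ carrying a free collar or a page of positive genus. Then $M$ has $(k-1)$-torsion over $R_\cR$ whenever $\cR$ contains the image of $H_1(\Sigma_i)\otimes H_1(S^1)$ for $i=2,\dots,k$.
\end{thm}

We first shorten the circles. Start with $S^1=\R/\Z$. Replace $d\theta$ on the spine by $\epsilon\,d\theta$. Replace each $\tau$ by any primitive of a positive area form that equals $\epsilon e^{-r}d\theta$ near the glued circles and is unchanged near $\partial N$. These choices of $(\epsilon,\tau)$ form a convex set, so by Gray's theorem $\xi$ changes only by an isotopy. We rename $\epsilon\theta$ as $\theta$, so that from now on $\theta\in\R/\epsilon\Z$. \emph{All data on $\Sigma$ will be chosen independently of $\epsilon$, and then $\epsilon$ will be taken small.}

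Choose a Morse function $f\colon\Sigma\to[1,\infty)$ equal to $e^{-r/2}$ on the collar $\{-1\leq r\leq0\}$, with the following properties.
\begin{itemize}
\item[(M1)] On $\Sigma_1$ there is a unique lowest critical point $h$. It has index $1$, and its handle joins $Y_0$ to $Y_1$.
\item[(M2)] On $\Sigma_i$, $i\geq2$, there is a unique local maximum $e_i$. The critical points of index $2n-1$ lie on one level, above those of smaller index.
\end{itemize}
For (M1), begin a handle decomposition of $(\Sigma_1,\partial\Sigma_1)$ with an arc from $Y_0$ to $Y_1$. For (M2), cancel the superfluous maxima and order the handles by index.

\begin{lemma}\label{lem:page}
Each $P$ has a complex structure $j$ and a function $\rho\geq0$ such that $\sigma:=d\rho\circ j$ satisfies $d\sigma>0$, and
\[
\rho=r/2,\qquad \sigma=e^{-\rho}d\theta
\]
near the glued circles. On a free collar we can also arrange that $e^{-\rho}\sigma$ is the given form $\tau$ near the free boundary.
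\end{lemma}

\begin{proof}
Take a copy of $P$ with any complex structure, and solve $\Delta\rho'=-1$ with $\rho'=0$ on the boundary. Then $d(d\rho'\circ j)>0$, $\rho'\geq0$, and $d\rho'\neq0$ along the boundary by the Hopf lemma. For a free collar take instead $\rho'=1-s^2$ on the standard annulus $[0,1]\times S^1$.

Put $\rho=1+\delta\rho'$. Near a circle to be glued, use coordinates $(\rho,\theta)$ with $\theta\in\R/\epsilon\Z$ constant along gradient lines. Then $\sigma=\phi\,d\theta$ with $\phi>0$, and $d\sigma>0$ means $\partial_\rho\phi<0$. For small $\delta$ we have $\phi<1$ on the circle. Attach a cylinder $\{0\leq\rho\leq1\}$ and extend $\phi$ over it, keeping $\partial_\rho\phi<0$, so that $\phi=e^{-\rho}$ near $\rho=0$. On this cylinder define $j$ by $\sigma=d\rho\circ j$. Finally identify the enlarged surface with $P$, matching the boundary coordinates.

Near a free boundary, $e^{-\rho}\sigma$ is $d\theta$ times a function of $s$ with a simple zero at $s=0$. A change of the coordinate $s$ turns it into $\tau$.
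\end{proof}

Since $\sigma\wedge d\rho\geq0$, the form $d(e^{-\rho}\sigma)=e^{-\rho}(d\sigma+\sigma\wedge d\rho)$ is positive. So we may take $\tau=e^{-\rho}\sigma$, and use on $N$ the contact form
\begin{equation}\label{eq:lambda}
\lambda=f\,(\beta+d\theta)\ \text{ on }\Sigma\times S^1,\qquad
\lambda=e^\rho\alpha+\sigma\ \text{ on }Y\times P .
\end{equation}
On the collar $\{-1\leq r\leq0\}$ of the spine, the first formula is a case of the second, with $\rho=r/2$ and $\sigma=e^{-\rho}d\theta$. Where the second formula holds,
\begin{equation}\label{eq:Reeb}
R=xR_\alpha+Z,\qquad \iota_Zd\sigma=xe^\rho d\rho,\qquad
x=e^{-\rho}\Bigl(1+\frac{\sigma\wedge d\rho}{d\sigma}\Bigr)^{-1}>0,
\end{equation}
with $Z$ tangent to the surface factor. In particular $d\rho(R)=0$. Also $Z=0$ along $\partial N$, so $N$ is invariant under the Reeb flow.

\subsection{The almost complex structure}\label{sec:J}

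Over $Y\times P$ and the collar of the spine, let $\cL$ be the plane field of vectors $\hat v=v-d\rho(v)\partial_a$, where $v$ is tangent to the surface factor. As $x>0$, the tangent bundle of the symplectization splits there as
\[
\ker\alpha\oplus\cL\oplus\langle\partial_a,R\rangle ,\qquad \ker\alpha\subset TY.
\]
Let $J$ be a fixed $d\alpha$-compatible structure on $\ker\alpha$, and set $J\hat v=\widehat{jv}$ and $J\partial_a=R$. Since $\sigma\circ j=-d\rho$, we have $\lambda\circ J=da$ on each summand, so $J$ preserves $\xi$. The summands are $d\lambda$-orthogonal, and $d\lambda$ is compatible with $J$ on the first two. Hence $J$ is cylindrical.

On the spine, projection identifies $(\xi,d\lambda)$ with $(T\Sigma,f\,d\beta)$. Write $\tilde w\in\xi$ for the lift of $w\in T\Sigma$. On the collar our formulas give
\[
J\partial_\theta=e^{-\rho}(\partial_\rho-\partial_a),\quad
R=\tfrac12(e^{-\rho}R_\alpha+e^\rho\partial_\theta),\quad
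J\partial_\rho=\tfrac12(e^{-\rho}R_\alpha-e^\rho\partial_\theta).
\]
So there $J$ is the lift of a structure $J_\Sigma$ that preserves $\ker\alpha$, sends $\partial_\rho$ to $\frac12e^{-\rho}R_\alpha$, and does not depend on $\epsilon$. Extend $J_\Sigma$ to a $d\beta$-compatible structure on $\Sigma$, and define $J$ on the spine by lifting it. The extension of $\lambda$ and $J$ from $N$ to $M$ is arbitrary for now.

We now introduce the main tool. Choose $\psi\colon[-1,0]\to\R$ with $\psi'>0$, equal to $e^r$ near $-1$ and to $e^{r/2}$ near $0$. Define a $1$-form on $M$ by
\[
\mu=\begin{cases}
\beta&\text{on the spine, away from the collar},\\
\psi(r)\alpha&\text{on the collar},\\
e^\rho\alpha&\text{on each }Y\times P,\\
\lambda&\text{on }M\setminus N .
\end{cases}
\]
It is smooth except along $\partial N$, where it is Lipschitz because $\sigma$ vanishes there. On the spine it is pulled back from $\Sigma$, and $d\mu$ is compatible with $J_\Sigma$. We give $\Sigma$ the norm $|w|^2=d\mu(w,J_\Sigma w)$.

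\begin{lemma}\label{lem:pos}
Let $\Theta=d(e^a\mu)$. Over $M\setminus N$ it is compatible with $J$. Over each $Y\times P$, and near $\partial\Sigma\times S^1$, its kernel is $\cL$ and it is compatible with $J$ on the quotient by $\cL$.
\end{lemma}

\begin{proof}
Outside $N$ it is the symplectization form. In the other region put $b=a+\rho$. Then $\Theta=d(e^b\alpha)$ is pulled back from $\R\times Y$ by the map $(b,y)$, whose fibres are tangent to $\cL$. The summands $\ker\alpha$ and $\langle\partial_a,R\rangle$ are $\Theta$-orthogonal. On the first $\Theta=e^bd\alpha$, and on the second $\Theta(\partial_a,R)=e^bx>0$.
\end{proof}

\subsection{The holomorphic foliation}\label{sec:foliation}

On the spine put $E=\partial_\theta/f$. Then $E-R\in\xi$, so
\begin{equation}\label{eq:G}
-JE=\partial_a+\tilde G,\qquad E-R=J\tilde G
\end{equation}
for a vector field $G$ on $\Sigma$. From $\iota_{\partial_\theta}d\lambda=-df$ we get
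\[
f\,d\beta(w,J_\Sigma G)=d\lambda(\tilde w,E)=df(w)/f .
\]
Thus $G$ is the gradient of $-1/f$ for the metric $d\beta(\cdot,J_\Sigma\cdot)$. It points inward along $\partial\Sigma$.

Extend $\cL$ over the spine as $\langle E,JE\rangle$; the two definitions agree on the collar. Then $\cL$ is tangent to a foliation of $\R\times N$ by holomorphic surfaces. Write $\gamma_p=\{p\}\times S^1$ for the Reeb orbit over a critical point $p$ of $f$. The leaves are of three kinds.
\begin{itemize}
\item \textbf{Cylinders} $\{(a,c(a))\}\times S^1$, where $c\colon\R\to\Sigma$ is a trajectory of $G$, possibly constant. The positive and negative ends lie over $c(+\infty)$ and $c(-\infty)$.
\item \textbf{Completed pages.} These consist of a page $\{a+\rho=\mathrm{const}\}\subset\R\times\{y\}\times P$ and $k$ half-cylinders over the forward trajectories of $y\in\partial\Sigma_i$. They have one positive end in each component of the spine, and no negative end.
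\item \textbf{Leaves with boundary}, which pass through a free collar and reach $\partial N$.
\end{itemize}
Over the spine, a leaf has holomorphic coordinates $(s,t)$ with $\partial_t=\partial_\theta$ and $\partial_s=-J\partial_\theta$.

By (M1), one of the two trajectories converging to $h$ starts at a point $y_0\in Y_0$, and the other starts on $Y_1$. We arrange that for $i\geq2$ the trajectory of $y_0\in\partial\Sigma_i$ converges to $e_i$. This is possible because the stable manifolds of the other critical points have measure zero, and near a regular point of $f$ any small change of $G$ is induced by a change of $J_\Sigma$. Let $\Lambda_0$ be the completed page through $y_0$, defined up to translation. It is planar, with ends $\gamma_h,\gamma_{e_2},\dots,\gamma_{e_k}$.

By (M2), from each point $p\in\Sigma_i$ of index $2n-1$, $i\geq2$, exactly two trajectories leave, and both converge to $e_i$. Let $\Lambda_p^\pm$ be the cylinders over them.

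\subsection{Short orbits and indices}

Put $T=k\epsilon\max f$. The orbit $\gamma_p$ has action $\epsilon f(p)\leq T/k$.

\begin{lemma}\label{lem:orbits}
For small $\epsilon$, every closed orbit in $N$ of action at most $T$ is a non-degenerate cover of some $\gamma_p$. In a $\theta$-independent frame, $\gamma_p$ has Conley--Zehnder index $\ind(p)-n$.
\end{lemma}

\begin{proof}
On $Y\times P$ we have $0<x\leq1$ in \eqref{eq:Reeb}, so closed orbits have action at least the minimal period of $R_\alpha$. On the spine, $R$ projects to the fixed vector field $-J_\Sigma G$ by \eqref{eq:G}. The periods of its non-constant closed orbits have a positive lower bound \cite{Yo}. So only covers of the $\gamma_p$ remain. The linearized flow along $\gamma_p$ is $\exp(tJ_\Sigma A)$, where $A=-f(p)^{-2}\operatorname{Hess}_pf$. For small $t>0$ this path is non-degenerate, of index $\frac12\operatorname{sign}A=\ind(p)-n$.
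\end{proof}

Choose the extension of $\lambda$ to $M$ generically, so that the closed orbits in the open set $M\setminus N$ are non-degenerate. Then (P1) applies.

The normal bundle $\nu$ of a leaf $\Lambda$ is the quotient by $\cL$. Over the spine, $\nu\cong\xi\cong T\Sigma$. Over a page, $\nu$ is the constant symplectic vector space $(T_{(b,y)}(\R\times Y),\Theta)$, with a varying compatible complex structure. So $\nu$ has a complex trivialization that is $\theta$-independent on the ends. By Riemann--Roch, the index of $\Lambda$ is $n\chi(\Lambda)$ plus the signed sum of the Conley--Zehnder indices. A cylinder with positive end $\gamma_{p_+}$ and negative end $\gamma_{p_-}$ therefore has index $\ind(p_+)-\ind(p_-)$. In particular
\[
\ind\Lambda_p^\pm=1,\qquad \ind\Lambda_0=n(2-k)+(1-n)+(k-1)n=1 .
\]

\subsection{Fredholm regularity}

\begin{prop}\label{prop:reg}
For small $\epsilon$, the curves $\Lambda_0$ and $\Lambda_p^\pm$ are Fredholm regular, and $\Lambda_p^+$ and $\Lambda_p^-$ have opposite signs.
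\end{prop}

\begin{proof}
An immersed curve, in any dimension, is regular exactly when its normal Cauchy--Riemann operator $D^\nu$ is surjective, and then $\ker D^\nu$ is the tangent space of the moduli space \cite[Theorem 3]{We1}. As the index is $1$, it suffices to show that $\dim\ker D^\nu\leq1$.

Call a local section of $\nu$ \emph{parallel} if it is the derivative of a family of leaves. Parallel sections span $\nu$ and are killed by $D^\nu$. By the Leibniz rule, this determines $D^\nu$.

Over the spine, parallel sections are the solutions of the linearized flow of $G$. In a $t$-independent frame, unitary for $(d\mu,J_\Sigma)$, the equation $D^\nu\zeta=0$ thus reads
\begin{equation}\label{eq:linear}
\partial_s\zeta+i\partial_t\zeta+B(s)\zeta=0,\qquad t\in\R/\epsilon\Z .
\end{equation}
We use frames that come from fixed frames near the critical points. Only finitely many trajectories are involved, so $|B|\leq K$ for a constant $K$ independent of $\epsilon$. Take $\epsilon K\leq\pi$.

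Let $\zeta\in\ker D^\nu$, let $\bar\zeta(s)$ be its mean over $t$, and put $m(s)=\oint\omega_0(\zeta,\partial_t\zeta)\,dt$, with $\omega_0$ the standard form on $\mathbb C^n$. Integration by parts and Wirtinger's inequality $\|\zeta-\bar\zeta\|\leq\frac{\epsilon}{2\pi}\|\partial_t\zeta\|$ give
\begin{equation}\label{eq:m}
m'(s)=2\oint\Bigl(|\partial_t\zeta|^2-\omega_0\bigl(B(\zeta-\bar\zeta),\partial_t\zeta\bigr)\Bigr)dt\ \geq\ \oint|\partial_t\zeta|^2dt .
\end{equation}
Also $m\to0$ at every puncture. On $\Lambda_p^\pm$ this forces $\partial_t\zeta=0$, so $\zeta$ is parallel.

On $\Lambda_0$, let the $k$ half-cylinders begin at $s=0$, with corresponding functions $m_i$. By \eqref{eq:m}, $m_i(0)\leq0$. Over the page the parallel sections are the constants, so the equation is $d\zeta+J\,d\zeta\circ j=0$. By Lemma \ref{lem:pos}, the form $d\bigl(\Theta(\zeta,d\zeta)\bigr)$ is then non-negative, and vanishes only where $d\zeta=0$. On the boundary of the page $a=b$ and $\Theta|_\xi=e^b d\mu$. Hence
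\[
0\leq\int_Pd\bigl(\Theta(\zeta,d\zeta)\bigr)=e^b\sum_im_i(0)\leq0 .
\]
So $\zeta$ is constant over the page and each $m_i$ vanishes identically. Again $\zeta$ is parallel.

A parallel section is determined by its value at one point. If it decays at the end $\gamma_h$, it is tangent there to the stable manifold of $h$. If it decays at the negative end $\gamma_p$, it is tangent there to the unstable manifold of $p$. Both manifolds are lines, so $\dim\ker D^\nu\leq1$.

It remains to compare signs. The tangential part of the linearized problem is complex linear. So, up to a factor depending only on the ends, the sign of $\Lambda^\pm_p$ compares the coherent orientation of $\ker D^\nu$ with the orientation given by translation.

The two operators \eqref{eq:linear} have coefficients $B^\pm(s)$ with the same limits, and all convex combinations of $B^\pm$ are bounded by $K$. By \eqref{eq:m}, each interpolating operator is surjective, and its kernel is the line of $t$-independent solutions decaying as $s\to-\infty$. Evaluation at a very negative $s$, followed by projection, identifies these kernels continuously with the unstable eigenline at $p$. Coherent orientations are continuous in families with fixed asymptotic operators \cite{BM}. They therefore induce the same orientation of this eigenline for $\Lambda_p^+$ and $\Lambda_p^-$. (Asymptotic markers play no role, since the orbits are simple and the frames are $t$-independent.) But translation gives the section $\partial_a\equiv-\tilde G$ modulo $\cL$, and the two trajectories leave $p$ in opposite directions. So the signs are opposite.
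\end{proof}

\subsection{Uniqueness of the curves}\label{sec:unique}

\begin{lemma}\label{lem:iso}
For every $1$-form $\eta$ on $\Sigma$ there is a constant $C$ such that
\[
\Bigl|\int_c\eta\Bigr|\leq C\operatorname{length}(c)^2
\]
for every union $c$ of loops. If $\eta$ vanishes near $\partial\Sigma$, then $c$ may also contain arcs with endpoints on $\partial\Sigma$.
\end{lemma}

\begin{proof}
Since $\sum\ell_i^2\leq(\sum\ell_i)^2$, it is enough to treat one loop or arc, of length $\ell$. Fix a small $\delta>0$. If $\ell\geq\delta$, the integral is at most $\|\eta\|_\infty\ell^2/\delta$. A shorter loop lies in a coordinate chart, and along it $\eta$ differs by $O(\ell)$ from a form with constant coefficients, which is exact. A shorter arc lies where $\eta=0$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\epsilon$ be small. Let $u$ be a curve in $\R\times M$, of any genus and with any negative ends. Suppose that its positive ends are orbits of the form $\gamma_p$, at most one in each component of the spine. Then $u$ is an isomorphism onto a cylinder or a completed page of the foliation.
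\end{prop}

\begin{proof}
We regard $a$, $\lambda$ and $\mu$ as objects on the domain $\dot S$. Let $S'\subseteq\dot S$ be the part lying over the interior of the spine. Choose a regular value $c_0$ of $a$ with $\{a\geq c_0\}\subset S'$, and put
\[
\varphi(a)=e^{\min(a,c_0)},\qquad \Theta_\varphi=d(\varphi(a)\mu).
\]

\emph{Step 1: the total integral vanishes.} For a regular value $c$, let $\Gamma_c=\{a=c\}$. This is a compact $1$-manifold, oriented by $\lambda$. As $c\to+\infty$, the weight $\varphi(c)$ is constant and $\int_{\Gamma_c}\mu\to0$, since $\mu$ vanishes along each $\gamma_p$. As $c\to-\infty$, we have $\varphi(c)\to0$ while $\int_{\Gamma_c}\mu$ stays bounded. Stokes' theorem, which holds for Lipschitz forms, gives
\begin{equation}\label{eq:stokes}
\lim_{c\to\infty}\int_{\{|a|\leq c\}}\Theta_\varphi=0 .
\end{equation}
On $\dot S\setminus S'$ the integrand is $\Theta$, which is non-negative by Lemma \ref{lem:pos}. (Over $\partial N$ the derivative of the Lipschitz form is given almost everywhere by the formula from inside $N$.)

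\emph{Step 2: the integrand over the spine.} At a regular point of $a$ in $S'$, let $X$ be the vector tangent to $u$ with $da(X)=0$ and $\lambda(X)=1$. Write $X=E+\tilde w$ with $w\in T\Sigma$. Thus $w$ is the velocity of the projection of $\Gamma_c$ to $\Sigma$, when $\Gamma_c$ is parametrized by $\lambda$. By \eqref{eq:G},
\[
-JX=\partial_a+\tilde G-J\tilde w,\qquad (da\wedge\lambda)(-JX,X)=1 .
\]
Since $\mu$ is pulled back from $\Sigma$,
\begin{equation}\label{eq:pointwise}
\Theta_\varphi(-JX,X)=\varphi(a)\bigl(|w|^2+\eta(w)\bigr),\qquad
\eta=\begin{cases}\mu+\iota_Gd\mu&\text{if }a<c_0,\\ \iota_Gd\mu&\text{if }a>c_0.\end{cases}
\end{equation}
At a critical point of $a$ the curve is tangent to $\xi$, so $\Theta_\varphi=\varphi\,d\mu\geq0$ there.

The form $\mu+\iota_Gd\mu$ vanishes near $\partial\Sigma$. Indeed, its value on $w$ is $e^{-a}\Theta(-JE,\tilde w)$, and near $\partial\Sigma$ we have $JE\in\cL=\ker\Theta$. Let $C$ be a constant from Lemma \ref{lem:iso} that works for both forms $\eta$. It does not depend on $\epsilon$ or $u$. Take $\epsilon$ so small that $CT\leq\frac12$.

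\emph{Step 3: absorbing the error.} The positive ends have total action at most $T$, and $d\lambda\geq0$ on $\{a\geq c\}$. Hence $\int_{\Gamma_c}\lambda\leq T$. Put
\[
W(c)=\int_{\Gamma_c\cap S'}|w|^2\lambda .
\]
By Cauchy--Schwarz, the projection of $\Gamma_c\cap S'$ to $\Sigma$ has length at most $\sqrt{T\,W(c)}$. It consists of loops and of arcs ending on $\partial\Sigma$, and only of loops if $c>c_0$. Lemma \ref{lem:iso} therefore gives
\[
\Bigl|\int_{\Gamma_c\cap S'}\eta\Bigr|\leq CT\,W(c)\leq\tfrac12W(c).
\]
Now integrate \eqref{eq:pointwise} by the coarea formula and insert the result in \eqref{eq:stokes}:
\begin{equation}\label{eq:key}
0\ \geq\ \int_{\dot S\setminus S'}\Theta\ +\ \frac12\int_\R\varphi(c)\,W(c)\,dc .
\end{equation}
Both terms are non-negative, so both vanish.

\emph{Step 4: conclusion.} By Lemma \ref{lem:pos}, the vanishing of the first term shows that $u$ stays in $\R\times N$, and is tangent to $\cL$ almost everywhere outside $S'$. The vanishing of the second gives $w=0$, so $u$ is tangent to $\cL$ at the regular points of $a$ in $S'$. By continuity $u$ is everywhere tangent to $\cL$, and maps into one leaf $\Lambda$.

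This map is holomorphic and non-constant, and it is proper because $a$ is. Its image is therefore closed, and is open in the interior of $\Lambda$. So $\Lambda$ has no boundary, and $u$ is a branched cover of it. A positive end of $\Lambda$ is covered by a single simple end of $u$, so the degree is $1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:models}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a small $\epsilon$, write $q_p$ for $q_{\gamma_p}$, and let
\[
Q=q_h\,q_{e_2}\cdots q_{e_k}.
\]
Its action is at most $T$. Consider a connected building whose positive ends are among the orbits in $Q$. By Proposition \ref{prop:unique}, the curves in its top level are leaves. Their negative ends are again orbits $\gamma_p$, at most one in each component of the spine, so the proposition applies to the next level, and so on. The building is therefore of one of two types:
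\begin{enumerate}
\item[(i)] a chain of cylinders in one component of the spine;
\item[(ii)] a completed page, with a possibly empty chain of cylinders above each end. Such a building has all $k$ positive ends and no negative end.
\end{enumerate}

Type (i) contributes nothing. No non-trivial cylinder has positive end $\gamma_h$, because $h$ is the lowest critical point of $\Sigma_1$. A chain with positive end $\gamma_{e_i}$ and negative end $\gamma_p$ has index $2n-\ind(p)$. If this is $1$, then by (M2) the chain is $\Lambda_p^+$ or $\Lambda_p^-$. These curves are regular and have opposite signs, by Proposition \ref{prop:reg}. Their homology classes differ by a torus $(\text{loop in }\Sigma_i)\times S^1$, which lies in $\cR$. So they cancel.

In type (ii), the end of the completed page in $\Sigma_1$ must be $\gamma_h$ itself, again because $h$ is lowest. So this end follows one of the two trajectories converging to $h$. In genus zero it cannot be the trajectory from $Y_1$, which carries no planar page. The completed page is thus $\Lambda_0$. Its ends are already the orbits in $Q$, so there are no further levels. Hence the genus zero moduli space is the single regular curve $\Lambda_0$.

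Buildings of type (ii) and genus $g\geq1$ contribute $c_g\hbar^{k-1+g}$ for some $c_g\in R_\cR$, which we need not compute. By (P2),
\[
\D Q=\hbar^{k-1}\Bigl(\pm z^{[\Lambda_0]}+\sum_{g\geq1}c_g\hbar^g\Bigr).
\]
The bracket is a unit of $R_\cR[[\hbar]]$, and $\D$ is linear over this ring. So $\hbar^{k-1}$ is exact.
\end{proof}

\begin{remark}\label{rem:ghost}
Suppose that buildings may have constant components. The non-constant curves in each level are disjoint embedded leaves. So a maximal connected union of constant components is attached at a single node, and by stability it has positive genus. The genus zero count is unchanged, and the new buildings of type (ii) affect only the $c_g$.

A moduli space of type (i) and genus $g\geq1$ lies over the interior of the spine, and each of its buildings has a constant component. Rotation in $\theta$ preserves $\lambda$ and $J$ and moves the images of these components in $M$. It therefore acts with finite stabilizers, and by (P3) the space contributes zero. Its index is $\ind(p_+)-\ind(p_-)-2g(n-2)$, which is never $1$ if $n=1$ or $k=1$. In those cases (P3) is not needed.
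\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:models}]
The manifold $(M_g,\xi_k)$ is itself a spinal domain, with $\Sigma_i=Y\times[-1,1]$ and two pages $F_-$ and $F_+$. The first is planar and the second has positive genus, so Theorem \ref{thm:main} gives the torsion.

For hypertightness use the form \eqref{eq:lambda} with a different $f$. Take it equal to $e^{-r/2}$ for $-1\leq r\leq0$, a function of $r$ for $-2\leq r\leq-1$, and constant elsewhere. On the spine, $R$ then projects to a multiple of $R_\alpha$ depending only on $r$, and to zero where $f$ is constant. Together with \eqref{eq:Reeb}, this leaves two possibilities for a closed orbit. Its projection to $Y$ may be homotopic to a closed orbit of $\alpha_\pm$ or its reverse, which is non-contractible by hypothesis. Otherwise it covers a fibre of the spine, and projects to a multiple of a dividing circle in $F$. For $k\geq2$ that circle is non-separating, so it has infinite order in $H_1(F)$.

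Thus no closed orbit is contractible. The last two assertions are the standard consequences: without contractible orbits there are no holomorphic planes and hence no $0$-torsion, while every contact form on an overtwisted manifold has a contractible orbit \cite{AH,BEM}.
\end{proof}

\section{From Giroux torsion to algebraic 1-torsion}\label{sec:Giroux}

\subsection{Giroux domains as spinal domains}

We recall the definitions of \cite[\S4]{MNW}. An \emph{ideal Liouville domain} is a compact manifold $\overline\Sigma$ with a Liouville form $\beta$ on its interior, such that $\phi\beta$ extends smoothly and restricts to a contact form on the boundary whenever $\phi\geq0$ is a defining function for the boundary. Its \emph{Giroux domain} is $\overline\Sigma\times S^1$ with the contact structure $\ker\bigl(\phi(\beta+d\theta)\bigr)$.

Each boundary component $Y$ has a collar coordinate $t\in[0,1]$ in which $\beta=\alpha/t$. Here $\alpha$ may be any sufficiently large contact form for the boundary. On this collar the Giroux domain is $\ker(\alpha+t\,d\theta)$. Removing the collars from $\overline\Sigma$ leaves a Liouville domain $\Sigma$, with $r=-\log t$. So a Giroux domain is a spine $\Sigma\times S^1$ with free collars attached.

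\emph{Gluing} two boundary components joins their collars by $(t,\theta)\mapsto(-t,-\theta)$. The result is $Y\times[-1,1]\times S^1$ with the form $\alpha+t\,d\theta$, which is a paper component whose page is an annulus. \emph{Blowing down} a boundary component collapses its circles, with $\sqrt t$ as radial coordinate. The result is a paper component whose page is a disk.

\subsection{Proofs of Theorems \ref{thm:domains} and \ref{thm:GT}}

\begin{proof}[Proof of Theorem \ref{thm:domains}]
Suppose first that nothing is blown down. Then the domain is a spinal domain with $k=2$, $\Sigma_1=\Sigma_+$ and $\Sigma_2=\Sigma_-$, and all its pages are annuli. Let $Y_0$ be a glued boundary component of $\Sigma_+$, and $Y_1$ one that is not glued. Theorem \ref{thm:main} gives $1$-torsion for every $\cR$ containing $H_1(\Sigma_-)\otimes H_1(S^1)$.

Now suppose that one of the two Giroux domains has a blown down component $Y_0$. Consider that Giroux domain alone, with its blow-downs. It is a spinal domain with $k=1$, whose pages are disks. A component $Y_1$ along which it was glued to the other Giroux domain now carries a free collar. Theorem \ref{thm:main} gives $0$-torsion with no condition on $\cR$. So $M$ is algebraically overtwisted, and in particular has $1$-torsion.
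\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GT}]
We may assume that $Y$ is connected. For $0<s<\pi$ and for $\pi<s<2\pi$,
\[
\frac{\lambda_{GT}}{|\sin s|}=\tfrac12\bigl(e^u\alpha_++e^{-u}\alpha_-\bigr)\pm d\theta,\qquad u=\log|\cot(s/2)| .
\]
As observed in \cite{MNW,Mo}, the two halves are therefore Giroux domains, glued along $s=\pi$. The boundary components $s=0$ and $s=2\pi$ are not glued, and both ideal Liouville domains retract to $Y$. Theorem \ref{thm:domains} applies.
\end{proof}

\end{document}
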